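\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\tb}{{\bar\theta}}
\newcommand{\tmod}{{\tau_{\mathrm{mod}}}}
\newcommand{\smod}{{\sigma_{\mathrm{mod}}}}
\newcommand{\Ft}{\mathrm{Flag}(\tau_{\mathrm{mod}})}
\newcommand{\dr}{d_{\mathrm{Riem}}}
\newcommand{\dR}{\delta_{\mathrm{Riem}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\nm}[1]{\|#1\|}
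\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}

\title{A short proof of the Patterson--Sullivan theorem\\ for Anosov subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dey and Kapovich proved that the flag limit set of an Anosov subgroup carries a unique conformal density of a given type, that this density consists of Hausdorff measures for the Gromov premetrics, and that its dimension is the Finsler critical exponent. We give an elementary proof of their entire theorem, based on the mean value identity for M\"obius maps and on compactness.
\end{abstract}

The size of a convex-cocompact Kleinian group can be measured inside the hyperbolic space, by the exponential growth rate of an orbit, or at infinity, by the Hausdorff dimension of the limit set. Sullivan \cite{Su79}, building on work of Patterson \cite{Pa}, showed that the two numbers agree. The link between them is a conformal density on the limit set, which is unique and turns out to be a Hausdorff measure. Coornaert \cite{Co} carried this theory over to Gromov hyperbolic spaces, and Albuquerque \cite{Al} and Quint \cite{Qu} constructed conformal densities in higher rank.

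In higher rank, the role of convex-cocompact groups is played by the \emph{Anosov subgroups} of Labourie \cite{La} and Guichard--Wienhard \cite{GW}. The counterpart of Sullivan's theorem for these groups is due to Dey and Kapovich \cite{DK}. The purpose of this paper is to give a short proof of it.

\subsection*{Main result}

Let $X=G/K$ be a symmetric space of noncompact type. Let $\tmod$ be a face of the model chamber and $\tb$ a point in its interior, both invariant under the opposition involution $\iota$. The type $\tb$ determines a Finsler pseudo-metric $d_\tb$ on $X$ and Gromov premetrics $D_x$, $x\in X$, on the flag limit set. The definitions are recalled in Sections \ref{sec:prelim} and \ref{sec:gromov}. As in \cite{DK}, conformal densities are required to live on the limit set.

\begin{thmA}[{\cite[Thm.~A]{DK}}]
Let $\G<G$ be a nonelementary $\tmod$-Anosov subgroup, with flag limit set $\La$ and with critical exponent $\delta$ for $d_\tb$. Then every $\G$-invariant $\tb$-conformal density, of any dimension, is a constant multiple of the Patterson--Sullivan density $\mu^\tb$. Furthermore:
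\begin{enumerate}[(i)]
\setlength\itemsep{0em}
\item $\mu^\tb$ has dimension $\delta$ and has no atoms.
\item $\mu^\tb$ has support $\La$ and is ergodic under $\G$.
\item Both $\delta$ and the Riemannian critical exponent $\dR$ lie in $(0,\infty)$.
\item The Poincar\'e series for $d_\tb$ diverges at $\delta$.
\item The $\delta$-dimensional Hausdorff measures of the spaces $(\La,D_x)$, $x\in X$, form a $\G$-invariant $\tb$-conformal density. In particular, $(\La,D_x)$ has Hausdorff dimension $\delta$.
\end{enumerate}
\end{thmA}

The proof takes place on $\La$. Fix $o\in X$ and put $D=D_o$. Every $\g\in\G$ has a conformal derivative $\g'$, and
\[
D(\g\xi,\g\eta)^2=\g'(\xi)\,\g'(\eta)\,D(\xi,\eta)^2 .
\]
We define the \emph{shadow} of $\g$ to be the set where $\g'$ is within a fixed factor of its largest possible value. In Section \ref{sec:shadows} we deduce from this identity that, at every scale, the shadows cover $\La$ with bounded multiplicity. The theorem is then obtained by summing over these covers. Part (iv) is Proposition \ref{prop:growth}. Parts (i) and (iii) are Corollary \ref{cor:dim}. Uniqueness and part (ii) are Lemma \ref{lem:shadow} and Theorem \ref{thm:unique}, and part (v) is Theorem \ref{thm:haus}.

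\begin{rem*}
Dey and Kapovich note that, apart from (v), the theorem remains true for types $\tb$ which are not $\iota$-invariant. We recover this extension in Appendix \ref{app}. Their Theorem~B, which concerns groups that need not be Anosov, is not treated here.
\end{rem*}

\medskip\noindent
{\bf Some historical remarks.}
The proof in \cite{DK} uses the higher rank Morse property to show that $(\G o,d_\tb)$ is Gromov hyperbolic. It obtains ergodicity from a maximal inequality and a differentiation theorem for shadows, and part (v) by applying Coornaert's theorem to an auxiliary geodesic space. Other proofs of uniqueness and ergodicity have appeared since. Sambarino \cite{Sa} uses thermodynamic formalism, and Canary--Zhang--Zimmer \cite{CZZ} use geodesic flows of Hilbert geometries. Blayac--Canary--Zhu--Zimmer \cite{BCZZ}, whose point of view is the closest to ours, develop Patterson--Sullivan theory for cocycles over convergence actions; there divergence is a hypothesis of the uniqueness theorem. Part (v) was reproved by Dey--Kim--Oh \cite{DKO}, who use the Morse lemma to compare shadows with balls, and then a Vitali covering lemma. All four papers treat more general groups or linear forms than we do.

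The present proof does not use hyperbolicity of $\G$ or of its orbits, the Morse property, uniform regularity, or any form of the triangle inequality for $D$. It needs no flow, no Vitali lemma, no differentiation theorem, and no modification of the Poincar\'e series. Besides textbook measure theory, its only inputs are the background facts (F1)--(F4) of Section \ref{sec:prelim}, none of which involves conicality.

Many of the individual ideas are known. The mean value identity is classical for M\"obius maps; see \cite{Su79}, and \cite{Ni} for metric spaces. It is the defining relation of the GPS systems of \cite{BCZZ}, and formula \eqref{eq:defD} also appears there, for CAT(0) spaces. Lemma \ref{lem:two} is a variant of an estimate of Quint \cite{Qu} and of the expanding property of cocycles in \cite{BCZZ}; both papers define shadows dynamically. Lemma \ref{lem:cancel} corresponds to one of the Kim--Zimmer axioms for shadows, see \cite[Sec.~2]{KZ}. Composing finitely many locally expanding maps is Sullivan's device \cite[\S 9]{Su85}, used for Anosov subgroups in \cite{KLP}. Bounding growth from below by submultiplicativity is standard, and so is comparing conformal densities of a convex-cocompact group scale by scale, cf.\ \cite{Su79,Co}. What we add is the observation that the mean value identity yields all the needed uniformity directly from pointwise conicality (Proposition \ref{prop:expand}), and an arrangement of the argument in which nothing more is required.

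\section*{Notations}
\begin{itemize}
\setlength\itemsep{0em}
\item $d=d_\tb$, $\dr$: Finsler and Riemannian distances on $X$; $o$: a fixed base point
\item $\nm{g}$, $g'$: displacement and conformal derivative of $g\in G$ (see \eqref{eq:defder})
\item $B(\xi,r)=\{\eta\in\La\mid D(\xi,\eta)\le r\}$; diameters refer to $D$ unless stated otherwise
\item $A_R$, $S(\g)$: shells in $\G$ and shadows in $\La$ (see Definition \ref{def:shadow})
\item $a\asymp b$: the ratio $a/b$ stays between two positive constants
\end{itemize}

\section{Geometric preliminaries}\label{sec:prelim}

We work in the setting of \cite[Sec.~1]{DK}. Thus $G$ is semisimple with finite center, is commensurable with the isometry group of $X$, and acts on the Tits building of $X$ preserving types. Our references for this section are \cite{KLP,KL}.

\subsection{Flags and Finsler distances}

Let $\Delta$ be the model Weyl chamber and $d_\Delta\colon X\times X\to\Delta$ the vector-valued distance. The cone $\Delta$ is spanned by the vertices $e_1,\dots,e_k$ of the spherical chamber $\smod$, which are unit vectors with $\langle e_i,e_j\rangle\ge0$. The simplices of type $\tmod$ in the Tits building form the compact manifold $\Ft$. For $\tau\in\Ft$, the cone $V(x,\st(\tau))$ is the union of the rays from $x$ to the chambers containing $\tau$.

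Let $b_\tau$ be a Busemann function centered at the point $\tb(\tau)\in\tau$ of type $\tb$. The \emph{Busemann cocycle} and the \emph{Finsler distance} are
\[
\cB_\tau(x,y)=b_\tau(x)-b_\tau(y),\qquad d(x,y)=d_\tb(x,y)=\langle d_\Delta(x,y),\tb\rangle .
\]
Both are $G$-invariant and jointly continuous. We have $0\le d\le\dr$, and $d$ is symmetric because $\iota\tb=\tb$. We use two standard facts.

\begin{description}
\item[(F1)] $d(x,y)=\max_{\tau\in\Ft}\cB_\tau(x,y)$, and the maximum is attained at every $\tau$ with $y\in V(x,\st(\tau))$ \cite[Subsec.~5.1.2]{KL}. In particular, $d$ satisfies the triangle inequality.
\item[(F2)] The antipodal pairs form a single $G$-orbit, which is open in $\Ft\times\Ft$.
\end{description}

For $g\in G$ and $\tau\in\Ft$, put
\begin{equation}\label{eq:defder}
\nm g=d(o,g^{-1}o),\qquad g'(\tau)=\exp\cB_\tau(o,g^{-1}o).
\end{equation}
Then $\nm{g^{-1}}=\nm g$ and $\nm{hg}\le\nm h+\nm g$. The cocycle identity and (F1) give
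\begin{equation}\label{eq:chain}
(hg)'(\tau)=h'(g\tau)\,g'(\tau),\qquad e^{-\nm g}\le g'(\tau)\le e^{\nm g}.
\end{equation}

\subsection{Anosov subgroups and their limit sets}

A sequence $(z_n)$ in $X$ is \emph{$\tmod$-regular} if, for every vertex $e_i$ of $\tmod$, the $e_i$-coordinate of $d_\Delta(o,z_n)$ tends to infinity. Such a sequence \emph{flag-converges} to $\tau$ if $\tau_n\to\tau$, where $z_n\in V(o,\st(\tau_n))$. A discrete subgroup $\G<G$ is \emph{$\tmod$-regular} if $(\g_no)$ is $\tmod$-regular whenever the $\g_n\in\G$ are distinct. Its \emph{flag limit set} $\La\subset\Ft$ consists of the flag-limits of such sequences.

\begin{description}
\item[(F3)] These notions do not depend on $o$. If $\G$ is $\tmod$-regular, then flag-convergence makes $\G o\sqcup\La$ a compact metrizable space, in which the points of $\G o$ are isolated and on which $\G$ acts by homeomorphisms \cite[Sec.~4]{KLP}.
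\end{description}

A $\tmod$-regular subgroup is \emph{antipodal} if distinct points of $\La$ are antipodal, and \emph{nonelementary} if $\card\La\ge3$. The next fact is a general property of nonelementary convergence groups \cite{Tu}; see \cite[Subsec.~3.3 and 5.1]{KLP}.

\begin{description}
\item[(F4)] If $\G$ is $\tmod$-regular, antipodal and nonelementary, then $\La$ is infinite and every $\G$-orbit in $\La$ is dense.
\end{description}

A point $\xi\in\La$ is \emph{conical} if, for some $x\in X$, there are distinct $\g_n\in\G$ such that the points $\g_nx$ stay at bounded Riemannian distance from $V(x,\st(\xi))$. Among the equivalent definitions of Anosov subgroups admitted in \cite{DK} (see \cite[Thm.~1.1]{KLP}), we take the one called RCA: $\G$ is \emph{$\tmod$-Anosov} if it is $\tmod$-regular and antipodal and all points of $\La$ are conical.

\emph{From now on, $\G$ is a nonelementary $\tmod$-Anosov subgroup.}

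\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}[(a)]
\setlength\itemsep{0em}
\item The set $\G_R=\{\g\in\G\mid\nm\g\le R\}$ is finite for every $R$.
\item $\sup_{\g\in\G}\g'(\xi)=\infty$ for every $\xi\in\La$.
\item If $(z_n)$ flag-converges to $\tau$, then $d(x,z_n)-d(y,z_n)\to\cB_\tau(x,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $e_i$ is a vertex of $\tmod$, then the $e_i$-coordinate $a_i$ of $\tb$ is positive, and $\langle\sum_jt_je_j,\tb\rangle\ge a_it_i$ on $\Delta$. Now use regularity.

(b) Take $x$ and $\g_n$ as in the definition of conicality, and $y_n\in V(x,\st(\xi))$ at bounded distance from $\g_nx$. By (F1) and (a),
\[
\log(\g_n^{-1})'(\xi)=\cB_\xi(o,\g_no)=\cB_\xi(x,y_n)+O(1)=d(x,y_n)+O(1)=\nm{\g_n}+O(1)\to\infty .
\]

(c) Let $z_n\in V(x,\st(\tau_n))$. Then $\tau_n\to\tau$, and (F1) gives $d(x,z_n)-d(y,z_n)\le\cB_{\tau_n}(x,y)\to\cB_\tau(x,y)$. Exchanging $x$ and $y$ gives the opposite bound.
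\end{proof}

\subsection{Critical exponents and densities}

Put $N(R)=\card\G_R$. The \emph{critical exponent} and the \emph{Poincar\'e series} of $\G$ are
\[
\delta=\limsup_{R\to\infty}\frac{\log N(R)}{R},\qquad P(s)=\sum_{\g\in\G}e^{-s\nm\g}.
\]
The series converges for $s>\delta$. By the triangle inequality, neither $\delta$ nor the convergence of $P(\delta)$ depends on base points. The exponent $\dR$ is defined in the same way using $\dr$.

\begin{defn}
A \emph{$\G$-invariant $\tb$-conformal density of dimension $\beta\ge0$} is a family $(\mu_x)_{x\in X}$ of finite nonzero Borel measures on $\La$ such that
\[
\g_*\mu_x=\mu_{\g x},\qquad d\mu_x(\xi)=e^{-\beta\cB_\xi(x,y)}\,d\mu_y(\xi)\qquad(\g\in\G,\ x,y\in X).
\]
\end{defn}

\section{Gromov distance at infinity}\label{sec:gromov}

For $x\in X$ and $\xi,\eta\in\Ft$, define $D_x(\xi,\eta)\ge0$ by
\begin{equation}\label{eq:defD}
D_x(\xi,\eta)^2=\inf_{z\in X}\exp\big(\cB_\xi(z,x)+\cB_\eta(z,x)\big).
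\end{equation}
The function $D_x$ is symmetric, vanishes on the diagonal, and is at most $1$ (take $z=x$).

Suppose that $\xi$ and $\eta$ are antipodal and that $z$ lies on a maximal flat asymptotic to both. Since $\iota\tb=\tb$, the points $\tb(\xi)$ and $\tb(\eta)$ are the ends of a line through $z$. The convex function $b_\xi+b_\eta$ therefore has zero gradient at $z$, and the infimum is attained there. Hence
\[
D_x(\xi,\eta)=\exp\Big(-\tfrac12\big(\cB_\xi(x,z)+\cB_\eta(x,z)\big)\Big)>0 .
\]
So, on $\La$, the function $D_x$ is the Gromov premetric $D_x^{\tb,1}$ of \cite[Sec.~5]{DK}.

It is immediate from \eqref{eq:defD} that
\begin{equation}\label{eq:base}
D_{gx}(g\xi,g\eta)=D_x(\xi,\eta),\qquad D_x(\xi,\eta)^2=e^{-\cB_\xi(x,y)}\,e^{-\cB_\eta(x,y)}\,D_y(\xi,\eta)^2 .
\end{equation}
For $D=D_o$, these two formulas combine to give the \emph{mean value identity}
\begin{equation}\label{eq:mv}
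D(g\xi,g\eta)^2=g'(\xi)\,g'(\eta)\,D(\xi,\eta)^2\qquad(g\in G,\ \xi,\eta\in\Ft).
\end{equation}

\begin{lem}\label{lem:cont}
The function $D\colon\Ft\times\Ft\to[0,1]$ is continuous at every point of $\La\times\La$. On $\La\times\La$ it vanishes exactly on the diagonal.
\end{lem}

\begin{proof}
The second claim holds since distinct points of $\La$ are antipodal. As an infimum of continuous functions, $D$ is upper semicontinuous, hence continuous wherever it vanishes. By (F2), a sequence converging to an antipodal pair $(\xi,\eta)$ is eventually of the form $(g_n\xi,g_n\eta)$ with $g_n\to1$. Continuity at $(\xi,\eta)$ thus follows from \eqref{eq:mv}.
\end{proof}

In particular, $D$ has a positive lower bound on every closed subset of $\La\times\La$ that misses the diagonal. This will replace the triangle inequality.

\section{Shadows}\label{sec:shadows}

This section contains all the geometry in the proof. We first show that, of two separated points, one has nearly the smallest possible derivative.

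\begin{lem}[Two-point lemma]\label{lem:two}
For every $\ve>0$ there is $C(\ve)\ge1$ such that, for all $\g\in\G$ and all $\xi,\eta\in\La$ with $D(\xi,\eta)\ge\ve$,
\[
\min\{\g'(\xi),\g'(\eta)\}\le C(\ve)\,e^{-\nm\g}.
\]
\end{lem}

\begin{proof}
Otherwise there are $\g_n,\xi_n,\eta_n$ with $D(\xi_n,\eta_n)\ge\ve$ such that $e^{\nm{\g_n}}\g_n'(\xi_n)$ and $e^{\nm{\g_n}}\g_n'(\eta_n)$ both tend to infinity. By \eqref{eq:chain}, $\nm{\g_n}\to\infty$. Choose $\tau_n\in\Ft$ with $\g_n^{-1}o\in V(o,\st(\tau_n))$, so that $\g_n'(\tau_n)=e^{\nm{\g_n}}$ by (F1). Then \eqref{eq:mv} gives
\[
e^{\nm{\g_n}}\g_n'(\xi_n)\,D(\xi_n,\tau_n)^2=D(\g_n\xi_n,\g_n\tau_n)^2\le1 .
\]
Thus $D(\xi_n,\tau_n)\to0$, and likewise $D(\eta_n,\tau_n)\to0$. By (F3), after extraction, $\xi_n,\eta_n,\tau_n$ converge to points $\xi,\eta,\tau\in\La$. Lemma \ref{lem:cont} now gives both $\xi=\tau=\eta$ and $D(\xi,\eta)\ge\ve$, which is absurd.
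\end{proof}

Fix pairwise disjoint closed sets $U_1,U_2,U_3\subset\La$ with nonempty interior in $\La$. By compactness, there is $\ve_0>0$ such that no point of $\La$ is at $D$-distance less than $\ve_0$ from two of them. Put $C_0=C(\ve_0)$.

\begin{cor}\label{cor:three}
For all $\g\in\G$ and $\xi\in\La$ there is an index $i$ such that $\g'\le C_0e^{-\nm\g}$ and $D(\xi,\cdot)\ge\ve_0$ on $U_i$.
\end{cor}

\begin{proof}
Points of different sets $U_i$ are at least $\ve_0$ apart. So, by Lemma \ref{lem:two}, the first condition fails for at most one index. The same is true of the second, by the choice of $\ve_0$.
\end{proof}

Next we show that every small ball can be magnified to a definite scale with bounded distortion. This is the only step that relies on conicality.

\begin{prop}[Uniform expansion]\label{prop:expand}
There are constants $L>0$, $\rho\in(0,1)$ and $c\in(0,1/C_0)$ with the following property. For all $\xi\in\La$ and $R\ge0$, some $\g\in\G$ satisfies
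\[
R-L<\nm\g\le R\qquad\text{and}\qquad \g'\ge c\,e^{\nm\g}\ \text{ on }B(\xi,\rho e^{-R}).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:basic}(b) and compactness, there is a finite set $F\subset\G$ with $\max_{f\in F}f'\ge4$ on $\La$. Put $L=\max_{f\in F}\nm f$. By compactness again, there is $\rho\in(0,1)$ such that
\begin{equation}\label{eq:rho}
f'(v)\ge\tfrac12f'(u)\qquad\text{whenever } f\in F,\ u,v\in\La,\ D(u,v)\le\rho .
\end{equation}
Define $\g_0=1$ and $\g_{n+1}=f_n\g_n$, where $f_n\in F$ satisfies $f_n'(\g_n\xi)\ge4$. Then $e^{\nm{\g_n}}\ge\g_n'(\xi)\ge4^n$, so there is a least $m\ge0$ with $\nm{\g_{m+1}}>R$. The element $\g=\g_m$ satisfies $R-L<\nm\g\le R$.

Let $\eta\in B(\xi,\rho e^{-R})$. For $n\le m$, \eqref{eq:mv} gives $D(\g_n\xi,\g_n\eta)\le e^{\nm{\g_n}}D(\xi,\eta)\le\rho$, and so $f_n'(\g_n\eta)\ge2$. Using Corollary \ref{cor:three}, pick $\zeta\in\La$ with $\g'(\zeta)\le C_0e^{-\nm\g}$. Consider the products
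\[
p_n=\g_n'(\eta)\,\g_n'(\zeta),\qquad\text{which satisfy}\qquad p_0=1,\quad p_{n+1}=f_n'(\g_n\eta)\,f_n'(\g_n\zeta)\,p_n .
\]
For each $n<m$ there are two possibilities.
\begin{itemize}
\setlength\itemsep{0em}
\item If $D(\g_n\eta,\g_n\zeta)\le\rho$, then $f_n'(\g_n\zeta)\ge1$ by \eqref{eq:rho}, so $p_{n+1}\ge p_n$.
\item If $D(\g_n\eta,\g_n\zeta)>\rho$, then $p_n>\rho^2$ by \eqref{eq:mv} and $D\le1$, so $p_{n+1}\ge\rho^2e^{-2L}$.
\end{itemize}
By induction, $p_m\ge\rho^2e^{-2L}$. Hence $\g'(\eta)=p_m/\g'(\zeta)\ge c\,e^{\nm\g}$ with $c=\rho^2e^{-2L}/C_0$.
\end{proof}

\begin{defn}[Shells and shadows]\label{def:shadow}
With the above constants, put
\[
A_R=\{\g\in\G\mid R-L<\nm\g\le R\},\qquad S(\g)=\{\xi\in\La\mid\g'(\xi)\ge c\,e^{\nm\g}\}.
\]
\end{defn}

The closed set $S(\g)$ takes the place of the shadow of a ball around $\g^{-1}o$ seen from $o$. It is small, while its image under $\g$ is large:
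\begin{equation}\label{eq:size}
\diam S(\g)\le c^{-1}e^{-\nm\g},\qquad \g S(\g)\supset U_i\ \text{ for some }i.
\end{equation}
The first statement follows from \eqref{eq:mv} and $D\le1$. For the second, apply Corollary \ref{cor:three} to $\g^{-1}$: for all $u$ in some $U_i$ we get $\g'(\g^{-1}u)=1/(\g^{-1})'(u)\ge e^{\nm\g}/C_0$. In particular, shadows are nonempty.

\begin{lem}[Cancellation]\label{lem:cancel}
There is $C_1\ge0$ such that, if $g,\g\in\G$ and $S(g)\cap S(\g)\ne\emptyset$, then
\[
\nm{\g g^{-1}}\le\big|\,\nm\g-\nm g\,\big|+C_1 .
\]
\end{lem}

\begin{proof}
Let $\xi\in S(g)\cap S(\g)$. By Corollary \ref{cor:three}, there is $\zeta\in\La$ with $D(\xi,\zeta)\ge\ve_0$ and $g'(\zeta)\le c^{-1}e^{-\nm g}$. Since $g'(\xi)g'(\zeta)\ge ce^{\nm g}e^{-\nm g}=c$, we have $D(g\xi,g\zeta)\ge\sqrt c\,\ve_0$. At these two separated points, the element $h=\g g^{-1}$ has derivatives
\[
h'(g\xi)=\frac{\g'(\xi)}{g'(\xi)}\ge c\,e^{\nm\g-\nm g},\qquad
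h'(g\zeta)=\frac{\g'(\zeta)}{g'(\zeta)}\ge c\,e^{\nm g-\nm\g}.
\]
By Lemma \ref{lem:two}, one of them is at most $C(\sqrt c\,\ve_0)\,e^{-\nm h}$. Take logarithms.
\end{proof}

\begin{cor}[Covering]\label{cor:cover}
There is $M$ such that, for every $R\ge0$, each point of $\La$ lies in $S(\g)$ for at least one and at most $M$ elements $\g\in A_R$.
\end{cor}

\begin{proof}
Proposition \ref{prop:expand} provides one such element $g$. By Lemma \ref{lem:cancel}, all others lie in $\G_{L+C_1}\,g$. So we may take $M=N(L+C_1)$.
\end{proof}

\section{Critical exponent}\label{sec:exponent}

We prove divergence before constructing any measure.

\begin{prop}\label{prop:growth}
The exponent $\delta$ is finite, and $P(\delta)=\infty$. Moreover, $\dR\le\delta\le\kappa\,\dR$ for some $\kappa<\infty$.
\end{prop}

\begin{proof}
Put $C_2=L+C_1$, and let $R\ge0$, $T>0$. If $R<\nm\g\le R+T$, then $S(\g)$ meets $S(g)$ for some $g\in A_R$, by Corollary \ref{cor:cover}. Lemma \ref{lem:cancel} gives $\nm{\g g^{-1}}\le T+C_2$. Therefore $\G_{R+T}\subset\G_{T+C_2}\G_R$ and, by induction,
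\begin{equation}\label{eq:product}
\G_{nT}\subset(\G_{T+C_2})^n\qquad(n\ge1).
\end{equation}
Thus $N(nT)\le N(T+C_2)^n$. Since $N$ is nondecreasing, letting $n\to\infty$ yields
\begin{equation}\label{eq:lower}
\delta T\le\log N(T+C_2)\qquad\text{for all }T>0 .
\end{equation}
In particular, $\delta<\infty$.

Suppose that $P(\delta)<\infty$. Then $\delta>0$, because $\G$ is infinite. In the inequality
\[
e^{-\delta R}N(R)\le e^{-\delta R}N(R_0)+\sum_{\nm\g>R_0}e^{-\delta\nm\g},
\]
let $R\to\infty$ and then $R_0\to\infty$. We obtain $e^{-\delta R}N(R)\to0$, contrary to \eqref{eq:lower}.

Finally, $\dR\le\delta$ since $d\le\dr$. Let $\kappa$ be the maximum of $\dr(o,\g o)$ over $\g\in\G_{1+C_2}$. By \eqref{eq:product}, $\dr(o,\g o)\le\kappa n$ for all $\g\in\G_n$, whence $\delta\le\kappa\,\dR$.
\end{proof}

\section{Conformal densities}\label{sec:densities}

\subsection{The Patterson--Sullivan construction}

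For a group of divergence type, the Patterson--Sullivan density of \cite[Sec.~3]{DK} is obtained as follows. For $s>\delta$ and $x\in X$, consider the measure
\[
\mu_{x,s}=\frac1{P(s)}\sum_{\g\in\G}e^{-s\,d(x,\g o)}\,\mathrm{Dirac}_{\g o}
\]
on the compact space $\G o\sqcup\La$. The probability measures $\mu_{o,s}$ converge weakly, along some sequence $s_n\downarrow\delta$, to a probability measure $\mu_o^\tb$. By Proposition \ref{prop:growth}, $P(s_n)\to\infty$. So the limit gives no mass to the isolated points $\g o$, and it lives on $\La$.

We have $\mu_{x,s}=e^{-su_x}\mu_{o,s}$, where $u_x(z)=d(x,z)-d(o,z)$. By Lemma \ref{lem:basic}(c), $u_x$ extends continuously to $\La$ by $u_x(\xi)=\cB_\xi(x,o)$. Hence $\mu_{x,s_n}$ converges to $\mu_x^\tb=e^{-\delta u_x}\mu^\tb_o$. The relation $\g_*\mu_{x,s}=\mu_{\g x,s}$ passes to the limit. Thus $\mu^\tb=(\mu_x^\tb)$ is a $\G$-invariant $\tb$-conformal density of dimension $\delta$. It is the \emph{Patterson--Sullivan density}.

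\subsection{Shadow lemma and dimension}

A finite nonzero Borel measure $\mu$ on $\La$ will be called \emph{conformal of dimension $\beta\ge0$} if
\begin{equation}\label{eq:conf}
\mu(\g E)=\int_E(\g')^\beta\,d\mu\qquad\text{for all $\g\in\G$ and all Borel sets $E\subset\La$.}
\end{equation}
A conformal density $(\mu_x)$ is determined by its dimension and its member $\mu_o$. This member is a conformal measure of the same dimension, since $\mu_o(\g E)=\mu_{\g^{-1}o}(E)$. It therefore suffices to study conformal measures. Implied constants may now depend on the measure.

\begin{lem}[Shadow lemma]\label{lem:shadow}
A conformal measure $\mu$ of dimension $\beta$ has support $\La$, and $\mu(S(\g))\asymp e^{-\beta\nm\g}$ for $\g\in\G$.
\end{lem}

\begin{proof}
The support is closed, nonempty and $\G$-invariant, so it equals $\La$ by (F4). Hence each $U_i$ has positive measure, and $\mu(\g S(\g))\asymp1$ by \eqref{eq:size}. Now apply \eqref{eq:conf} to the set $E=S(\g)$, on which $\g'\asymp e^{\nm\g}$.
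\end{proof}

\begin{cor}\label{cor:dim}
We have $0<\dR\le\delta<\infty$. Every conformal measure has dimension $\delta$ and has no atoms.
\end{cor}

\begin{proof}
Let $\mu$ be conformal of dimension $\beta$; one such measure is $\mu^\tb_o$. By Corollary \ref{cor:cover} and the shadow lemma,
\begin{equation}\label{eq:count}
e^{-\beta R}\card A_R\asymp\sum_{\g\in A_R}\mu(S(\g))\asymp1\qquad(R\ge0).
\end{equation}
Since $\G_R$ is the union of the shells $A_{R-jL}$, $0\le j\le R/L$, it follows that $\beta=\delta$.

If $\delta=0$, then $\card A_R$ is bounded. By \eqref{eq:size}, $\La$ is then covered by a bounded number of sets of arbitrarily small diameter. So $\La$ is finite, contrary to (F4). Thus $\delta>0$, and Proposition \ref{prop:growth} gives the first claim. Finally, for every $R$, each point of $\La$ lies in a shadow of measure $O(e^{-\delta R})$, so it is not an atom.
\end{proof}

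\subsection{Uniqueness and ergodicity}

\begin{thm}\label{thm:unique}
Any two conformal measures are proportional, and they are ergodic. In particular, every $\G$-invariant $\tb$-conformal density is a constant multiple of $\mu^\tb$.
\end{thm}

\begin{proof}
Let $\mu$ and $\nu$ be conformal measures; both have dimension $\delta$. We first claim that $\nu$ is bounded above by a multiple of $\mu$. By the shadow lemma, there is $C$ with $\nu(S(\g))\le C\mu(S(\g))$ for all $\g$. Let $E\subset\La$ be closed and nonempty, and let $r>0$. For large $R$, all shadows $S(\g)$, $\g\in A_R$, have diameter at most $r$. Those that meet $E$ then lie in the closed set $E_r=\{\xi\in\La\mid D(\xi,E)\le r\}$. Summing over them and using Corollary \ref{cor:cover}, we get
\[
\nu(E)\le\sum\nu(S(\g))\le C\sum\mu(S(\g))\le CM\,\mu(E_r).
\]
As $r\downarrow0$, the sets $E_r$ decrease to $E$. So $\nu\le CM\mu$ on closed sets and, by inner regularity, on all Borel sets. This proves the claim.

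Let $t$ be the largest number with $t\nu\le\mu$. The measure $\mu-t\nu$ satisfies \eqref{eq:conf}. If it were nonzero, then by the claim it would dominate a positive multiple of $\nu$, contrary to the choice of $t$. Hence $\mu=t\nu$.

If $E$ is a $\G$-invariant Borel set with $\mu(E)>0$, then the restriction of $\mu$ to $E$ is conformal. It is therefore proportional to $\mu$, and $\mu(\La\setminus E)=0$.
\end{proof}

\section{Hausdorff density}\label{sec:hausdorff}

For $x\in X$ and $E\subset\La$, put
\[
\cH_x(E)=\lim_{r\to0}\ \inf\Big\{\sum_{j}(\diam_{D_x}E_j)^\delta\ \Big|\ E\subset\bigcup_{j\in\mathbb N}E_j,\ \diam_{D_x}E_j\le r\Big\},
\]
where the $E_j$ are subsets of $\La$. This is an outer measure. It is additive on sets with disjoint closures, since such sets are at positive $D_x$-distance. By Carath\'eodory's criterion \cite[Prop.~11.16]{Fo}, applied to any metric inducing the topology of $\La$, it restricts to a Borel measure.

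\begin{thm}\label{thm:haus}
The family $(\cH_x)_{x\in X}$ is a $\G$-invariant $\tb$-conformal density of dimension $\delta$. Hence it is a positive multiple of $\mu^\tb$, and $(\La,D_x)$ has Hausdorff dimension $\delta$.
\end{thm}

\begin{proof}
The first formula in \eqref{eq:base} gives $\g_*\cH_x=\cH_{\g x}$. Put $w(\xi)=e^{-\cB_\xi(x,y)}$. If $0<a\le w\le b$ on a Borel set $E$, then the second formula gives $aD_y\le D_x\le bD_y$ on $E\times E$, and so
\[
a^\delta\,\cH_y(E)\le\cH_x(E)\le b^\delta\,\cH_y(E).
\]
Partitioning $\La$ into finitely many Borel sets on which $b/a$ is arbitrarily close to $1$, we conclude that $d\cH_x=w^\delta d\cH_y$. It remains to show that $0<\cH_o(\La)<\infty$.

The shadows $S(\g)$, $\g\in A_R$, cover $\La$. There are $O(e^{\delta R})$ of them by \eqref{eq:count}, and their diameters are $O(e^{-R})$ by \eqref{eq:size}. Hence $\cH_o(\La)<\infty$.

Let $\mu=\mu_o^\tb$. By Proposition \ref{prop:expand}, every ball $B(\xi,\rho e^{-R})$ lies in a shadow $S(\g)$ with $\g\in A_R$. So the shadow lemma provides a constant $C$ such that
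\begin{equation}\label{eq:ball}
\mu(B(\xi,r))\le Cr^\delta\qquad(\xi\in\La,\ 0\le r\le\rho),
\end{equation}
the case $r=0$ following by monotonicity. A nonempty set $E_j$ lies in the ball of radius $\diam E_j$ around any of its points. Thus every countable cover of $\La$ by sets $E_j$ of diameter at most $\rho$ satisfies $1=\mu(\La)\le C\sum_j(\diam E_j)^\delta$. Hence $\cH_o(\La)\ge1/C$.
\end{proof}

This completes the proof of Theorem A.

\begin{rem}\leavevmode
\begin{enumerate}
\setlength\itemsep{0em}
\item The premetrics $D_x^{\tb,\epsilon}$ of \cite{DK} are the powers $D_x^\epsilon$. For every $\epsilon>0$, the $(\delta/\epsilon)$-dimensional Hausdorff measure of $D_x^\epsilon$ is again $\cH_x$, so $(\La,D_x^\epsilon)$ has dimension $\delta/\epsilon$.
\item Summing \eqref{eq:count} over shells gives $N(R)\asymp e^{\delta R}$. Also, $B(\xi,c^{-1}e^{L-R})$ contains a shadow $S(\g)$ with $\g\in A_R$, so \eqref{eq:ball} has a matching lower bound. For the types $\tb$ considered here, this recovers the Ahlfors regularity proved in \cite[Thm.~1.1]{DKO}.
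\end{enumerate}
\end{rem}

\appendix
\section{Types that are not $\iota$-invariant}\label{app}

We show that Theorem A, except for (v), holds for an arbitrary type $\tb$ in the interior of $\tmod$. Write $\tb+\iota\tb=\lambda\tb_0$, where $\lambda>0$ and $\tb_0$ is an $\iota$-invariant type in the interior of $\tmod$. We keep the notations $\nm\g$, $\g'$, $D$, $S(\g)$, $A_R$ for the objects attached to $\tb_0$. Put
\[
\ell(\g)=d_\tb(o,\g^{-1}o),\qquad J_\g(\xi)=\exp\cB^\tb_\xi(o,\g^{-1}o),
\]
and define $\ell^*$ and $J^*_\g$ in the same way using $\iota\tb$. Fact (F1) and Lemma \ref{lem:basic}(a),(c) do not require $\iota$-invariance. So $\ell$ and $\ell^*$ are nonnegative, subadditive and proper, $J_\g\le e^{\ell(\g)}$ and $J^*_\g\le e^{\ell^*(\g)}$.

Finsler distances depend linearly on the type. So do Busemann cocycles: the Busemann functions centered in a chamber are invariant under its horocyclic group and, on a maximal flat asymptotic to the chamber, they are the functions $-\langle\cdot,\tb\rangle$ up to constants. Hence
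\[
\ell(\g)+\ell^*(\g)=\lambda\nm\g,\qquad J_\g J^*_\g=(\g')^\lambda .
\]
We deduce three properties of the same shadows $S(\g)$ as before.

\begin{enumerate}[(1)]
\item \emph{On $S(\g)$ we have $J_\g\asymp e^{\ell(\g)}$.} Indeed, on this set $J_\g=(\g')^\lambda/J_\g^*\ge c^\lambda e^{\ell(\g)}$.

\item \emph{Put $\tilde L=\lambda(L+1+C_1)$ and $\tilde A_R=\{\g\in\G\mid R-\tilde L<\ell(\g)\le R\}$. For $R\ge0$ the shadows $S(\g)$, $\g\in\tilde A_R$, cover $\La$, and their diameters tend to $0$ uniformly as $R\to\infty$.} Given $\xi\in\La$, choose $g_n\in A_n$ with $\xi\in S(g_n)$ for $n=0,1,2,\dots$. Then $\ell(g_0)=0$ and $\ell(g_n)\to\infty$. Lemma \ref{lem:cancel} gives $\ell(g_{n+1})\le\ell(g_n)+\tilde L$, so some $g_n$ lies in $\tilde A_R$. The claim about diameters follows from \eqref{eq:size}, since $\nm\g\ge\ell(\g)/\lambda$.

\item \emph{There is $\tilde C_1$ such that $\ell(\g g^{-1})\le\ell(\g)-\ell(g)+\tilde C_1$ whenever $S(g)\cap S(\g)\neq\emptyset$ and $\ell(g)\le\ell(\g)+\tilde L$.} If $\nm g\le\nm\g$, then Lemma \ref{lem:cancel} and the inequality $\ell^*(\g g^{-1})\ge\ell^*(\g)-\ell^*(g)$ give
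\[
\ell(\g g^{-1})=\lambda\nm{\g g^{-1}}-\ell^*(\g g^{-1})\le\ell(\g)-\ell(g)+\lambda C_1 .
\]
If $\nm g>\nm\g$, the same estimate with $g$ and $\g$ exchanged gives $\ell(g\g^{-1})\le\tilde L+\lambda C_1$. Then $\g g^{-1}$ lies in a fixed finite set, while $\ell(\g)-\ell(g)\ge-\tilde L$.
\end{enumerate}

Property (3) covers the uses of Lemma \ref{lem:cancel} in Corollary \ref{cor:cover} and Proposition \ref{prop:growth}. Apart from this, Corollary \ref{cor:cover} and Sections \ref{sec:exponent} and \ref{sec:densities} use shadows only through (1), (2) and the inclusion $\g S(\g)\supset U_i$. Their proofs therefore apply word for word with $\ell(\g)$, $J_\g$, $\tilde A_R$, $\tilde L$, $\tilde C_1$ in place of $\nm\g$, $\g'$, $A_R$, $L$, $C_1$. This gives uniqueness and parts (i)--(iv) for the type $\tb$.

\end{document}
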